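\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[The non-vanishing criterion for Dirac cohomology]{A short proof of the non-vanishing criterion for Dirac cohomology}
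\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Dong's theorem that an irreducible unitary module $Z$ in the good range has non-zero Dirac cohomology if and only if the cohomologically induced module $\caL_S(Z)$ does. One inequality reduces Blattner's formula, tensored with the spin module, to its lowest term, and both implications are read off from that term. The Dong--Huang formula is not used. The group need not be simple or linear, and the Huang--Pand\v zi\'c condition is removed from the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Theorem 1.1 of Dong \cite{D} says that cohomological induction in the good range preserves both the vanishing and the non-vanishing of Dirac cohomology. Its proof has two parts. The first is the formula of Dong and Huang for the Dirac cohomology of a cohomologically induced module (Theorem B of \cite{DH}). The second shows that the outcome of this formula is non-zero, by means of the weight lattice of the restricted root system. The aim of this note is to replace both parts by one short computation.

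Let $G$ be a real reductive Lie group in the Harish-Chandra class, with Cartan involution $\theta$, maximal compact subgroup $K=G^\theta$ and Cartan decomposition $\frg_0=\frk_0\oplus\frp_0$. Complexifications are written without the subscript. Let $T$ be a maximal torus of the identity component $K^\circ$. The centralizer $\frh=\frt\oplus\fra$ of $\frt$ in $\frg$ is a fundamental Cartan subalgebra, and we regard $\frt^*$ as the space of functionals on $\frh$ that vanish on $\fra$. Fix a non-degenerate invariant symmetric form on $\frg_0$ for which $\frk_0$ and $\frp_0$ are orthogonal, $\frk_0$ is negative definite and $\frp_0$ is positive definite. It gives an inner product $\langle\,,\rangle$ on $i\frt_0^*+\fra_0^*$.

Let $\frq=\frl\oplus\fru$ be the $\theta$-stable parabolic subalgebra defined by an element of $i\frt_0$, and let $L=N_G(\frq)$. Write $W=W(\frg,\frh)$ and $W_L=W(\frl,\frh)$. Fix a positive system
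$$
\Delta^+(\frk,\frt)=\Delta^+(\frl\cap\frk,\frt)\cup\Delta(\fru\cap\frk,\frt).
$$
The half sums $\rho_K$, $\rho_{L\cap K}$, $\rho(\fru)$ and $\rho(\fru\cap\frp)$ have their usual meaning. They lie in $i\frt_0^*$ and satisfy
\begin{equation}\label{rho}
\rho(\fru\cap\frp)+\rho_K=\rho_{L\cap K}+\rho(\fru).
\end{equation}
We denote by $E_\gamma$ (resp., $F_\mu$) the irreducible finite-dimensional module for $\frk$ (resp., $\frl\cap\frk$) with highest weight $\gamma$ (resp., $\mu$). The cohomological induction functors $\caL_j$ are those of \cite{KV}, and $S=\dim(\fru\cap\frk)$.

\begin{thm}\label{thm-main}
Let $G$ be a real reductive Lie group in the Harish-Chandra class. Let $Z$ be an irreducible unitary $(\frl,L\cap K)$-module with infinitesimal character $\lambda_L\in i\frt_0^*$, and suppose that $Z$ is good:
\begin{equation}\label{good}
\langle\lambda_L+\rho(\fru),\alpha\rangle>0,\quad\forall\alpha\in\Delta(\fru,\frh).
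\end{equation}
Then $H_D(\caL_S(Z))\neq0$ if and only if $H_D(Z)\neq0$.

If $G$ is connected, then $F_\mu\mapsto E_{\mu+\rho(\fru\cap\frp)}$ is a bijection from the types of $H_D(Z)$ onto those of $H_D(\caL_S(Z))$, and it preserves multiplicities.
\end{thm}

\begin{rmk}
(a) Since $\lambda_L+\rho(\fru)\in\frt^*$, it makes no difference whether \eqref{good} is imposed on $\Delta(\fru,\frh)$ or on $\Delta(\fru,\frt)$. Thus Theorem \ref{thm-main} contains Theorem 1.1 and Remark 1.2(b) of \cite{D}. There it is also assumed that $G$ is simple and linear, that $\lambda_L$ is dominant, and that $\lambda_L+\rho(\fru)$ satisfies the Huang--Pand\v zi\'c condition.

\smallskip

\noindent (b) Our inputs are the three standard theorems stated in Section \ref{sec-pre}. The first two are also inputs of \cite{D}. The third, Blattner's formula, concerns only $K$-multiplicities. None of them relates Dirac cohomology to induction. We need neither Theorem B of \cite{DH}, nor the restricted root system, Lemma 3.1 and the PRV components used in \cite{D}.
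\end{rmk}

Several of the ideas below have earlier sources. Pand\v zi\'c \cite{Pan} used bottom layer $K$-types to carry non-zero Dirac cohomology from $L$ to $G$ under dominance assumptions, and Theorem 6.1 of \cite{D13} treats complex groups. That only the bottom layer contributes is Proposition 4.5 of \cite{DH}. Our Proposition \ref{prop-main} is a numerical form of this principle and of Theorem B of \cite{DH}; what is offered here is its short proof. Grading by a central element of $\frl$ is the usual way to isolate the bottom layer (Chapter V of \cite{KV}). Blattner's formula is combined with the spin module in Section 3 of \cite{MPVZ} to compute a Dirac index, and with a comparison of degrees in Section 4 of \cite{DW}. Finally, the positivity check in the second half of the proof of Theorem \ref{thm-main} is that of Section 4 of \cite{D}, where Pand\v zi\'c is thanked for the idea of the proof.

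Section \ref{sec-pre} states the results that we quote and puts Blattner's formula in a convenient form. Theorem \ref{thm-main} is proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

Throughout, $Z$ is an irreducible unitary $(\frl,L\cap K)$-module with infinitesimal character $\lambda_L\in i\frt_0^*$, and
$$
\Lambda=\lambda_L+\rho(\fru),\qquad X=\caL_S(Z).
$$
We call $Z$ \emph{weakly good} if \eqref{good} holds with $\geq$ in place of $>$.

The group $W_L$ preserves $\Delta(\fru,\frh)$ and fixes $\rho(\fru)$. Define $h\in i\frt_0$ by $\nu(h)=\langle\nu,\rho(\fru)\rangle$ for all $\nu$. Then $h$ is central in $\frl$, has positive eigenvalues on $\fru$, and acts on $Z$ by the scalar $\lambda_L(h)$. The group $L\cap K^\circ$ is the centralizer of $h$ in $K^\circ$, so it is connected.

\subsection{Dirac cohomology}
Let $\Spin_G$ and $\Spin_L$ be irreducible modules for the Clifford algebras of $\frp$ and $\frl\cap\frp$. The Dirac operator $D$ acts on $\pi\otimes\Spin_G$ for any $(\frg,K)$-module $\pi$, and
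$$
H_D(\pi)=\Ker D/(\Ker D\cap\operatorname{Im}D).
$$
We regard $H_D(\pi)$ simply as a $\frk$-module, so no covering group of $K$ is needed.

\begin{thm}\label{thm-HP}
Let $\pi$ be an irreducible unitary $(\frg,K)$-module with infinitesimal character $\Lambda\in i\frt_0^*$.
\begin{itemize}
\item[(i)] $H_D(\pi)$ is the sum of the $E_\gamma$-isotypic components of $\pi\otimes\Spin_G$ with $\|\gamma+\rho_K\|=\|\Lambda\|$.
\item[(ii)] If $E_\gamma$ occurs in $H_D(\pi)$, then $\gamma+\rho_K\in W\Lambda$.
\end{itemize}
\end{thm}

Part (i) is Parthasarathy's formula for $D^2$ together with the equality $H_D(\pi)=\Ker D^2$ for unitary $\pi$; see \cite{Pa}, or Proposition 3.1.6 and Theorem 3.5.2 of \cite{HP2}. Part (ii) is Vogan's conjecture, proved in Theorem 2.3 of \cite{HP} and extended to the Harish-Chandra class in Theorem A of \cite{DH}. The theorem applies to $L$ as well.

The orthogonal complement of $\frl\cap\frp$ in $\frp$ is the sum of the isotropic subspace $\fru\cap\frp$ and its dual. This gives the usual isomorphism of $\frl\cap\frk$-modules
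\begin{equation}\label{spin}
\Spin_G\cong\Spin_L\otimes\ext(\fru\cap\frp)\otimes\bbC_{-\rho(\fru\cap\frp)}.
\end{equation}
Since $h$ acts by zero on $\frl\cap\frp$, it acts by zero on $\Spin_L$.

\subsection{Cohomological induction}

\begin{thm}[\cite{V84}; Theorems 0.50 and 0.51 of \cite{KV}]\label{thm-Vogan}
If $Z$ is weakly good, then $\caL_j(Z)=0$ for $j\neq S$, and $X$ is either zero or irreducible and unitary with infinitesimal character $\Lambda$.
\end{thm}

\begin{thm}[Blattner's formula; Theorem 5.64 of \cite{KV}]\label{thm-Blattner}
For every finite-dimensional $K$-module $V$,
\begin{multline*}
\sum_j(-1)^j\dim\Hom_K(V,\caL_j(Z))\\
=\sum_j(-1)^j\dim\Hom_{L\cap K}\big(H_j(\fru\cap\frk,V),\ \Sym(\fru\cap\frp)\otimes Z\otimes\ext^{\rm top}\fru\big).
\end{multline*}
\end{thm}

We restate this for Lie algebras. Let $R$ be a set of representatives for $(L\cap K)\backslash K/K^\circ$ with $1\in R$. \emph{If $G$ is connected, then $R=\{1\}$.} Multiplying by elements of $K^\circ$, we arrange that each $r\in R$ preserves $\frt$ and $\Delta^+(\frk,\frt)$. Then $r$ fixes $\rho_K$ and normalizes $\frh$. It acts on $\frh$ as an element of $W$, because $\operatorname{Ad}(r)$ is an inner automorphism of $\frg$.

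Let ${}^rV$ denote the twist of a $\frk$-module $V$ by $r$. Then ${}^rE_\gamma\cong E_{r\gamma}$. Also ${}^r\Spin_G\cong\Spin_G$, since the character of $\Spin_G$ depends only on the weights of $\frp$.

\begin{lemma}\label{lemma-Blattner}
Let $Z$ be weakly good, and put
$$
C^i=\ext^i(\fru\cap\frk)\otimes\Sym(\fru\cap\frp)\otimes Z\otimes\ext^{\rm top}(\fru\cap\frp).
$$
For every finite-dimensional semisimple $\frk$-module $V$,
$$
\dim\Hom_\frk(V,X)=\sum_{r\in R}\sum_i(-1)^i\dim\Hom_{\frl\cap\frk}({}^rV,C^i).
$$
\end{lemma}

\begin{proof}
In Theorem \ref{thm-Blattner}, only $j=S$ contributes on the left. On the right, the Euler--Poincar\'e principle lets us replace $H_j(\fru\cap\frk,V)$ by $\ext^j(\fru\cap\frk)\otimes V$. All dimensions remain finite, because $Z$ is admissible and the eigenspaces of $h$ in $\Sym(\fru\cap\frp)$ are finite-dimensional. Using
$$
\ext^j(\fru\cap\frk)^*\otimes\ext^{\rm top}\fru\cong\ext^{S-j}(\fru\cap\frk)\otimes\ext^{\rm top}(\fru\cap\frp),
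$$
we get, for every finite-dimensional $K$-module $V'$,
\begin{equation}\label{Blattner-K}
\dim\Hom_K(V',X)=\sum_i(-1)^i\dim\Hom_{L\cap K}(V',C^i).
\end{equation}

For the lemma we may take $V$ irreducible. If $V$ does not lift to $K^\circ$, then no weight of any ${}^rV$ exponentiates to $T$, and both sides vanish. Otherwise take $V'=\Ind_{K^\circ}^KV$, whose restriction to $L\cap K$ is $\bigoplus_{r\in R}\Ind_{L\cap K^\circ}^{L\cap K}{}^rV$. Apply Frobenius reciprocity to both sides of \eqref{Blattner-K}, and recall that $K^\circ$ and $L\cap K^\circ$ are connected.
\end{proof}

\section{Proof of the non-vanishing criterion}\label{sec-proof}

Square brackets denote multiplicities. The idea is that, as measured by $h$, the $\frk$-types allowed by Theorem \ref{thm-HP}(ii) reach no higher than the point where Blattner's formula starts.

\begin{prop}\label{prop-main}
Let $Z$ be weakly good, and let $E_\gamma$ be a $\frk$-type with $\gamma+\rho_K\in W\Lambda$. Then
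\begin{equation}\label{key}
[X\otimes\Spin_G:E_\gamma]=\sum_{r\in R}\,[Z\otimes\Spin_L:F_{r\gamma-\rho(\fru\cap\frp)}].
\end{equation}
\end{prop}

\begin{proof}
Put $Y=Z\otimes\Spin_L\otimes\bbC_{\rho(\fru\cap\frp)}$. Apply Lemma \ref{lemma-Blattner} to $V=E_\gamma\otimes\Spin_G^*$, move the spin module to the second argument, and use \eqref{spin}. This shows that $[X\otimes\Spin_G:E_\gamma]$ equals
\begin{equation}\label{sum}
\sum_{r\in R}\sum_i(-1)^i\dim\Hom_{\frl\cap\frk}\big(E_{r\gamma},\ Y\otimes\ext^i(\fru\cap\frk)\otimes\Sym(\fru\cap\frp)\otimes\ext(\fru\cap\frp)\big).
\end{equation}
We compare the eigenvalues of $h$ on the two arguments.

By \eqref{rho} and $\rho_{L\cap K}(h)=0$, the element $h$ acts on $Y$ by the scalar
$$
c=\lambda_L(h)+\rho(\fru\cap\frp)(h)=\Lambda(h)-\rho_K(h).
$$
Each of the other three factors in the second argument has only positive eigenvalues in positive degrees. So, apart from the single copy of $Y$ in degree zero, the second arguments have only eigenvalues greater than $c$.

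Now choose positive roots for $\frl$ making $\Lambda$ dominant, and adjoin $\Delta(\fru,\frh)$. For the resulting positive system of $\frg$, both $\Lambda$ and $\rho(\fru)$ are dominant. Hence $\Lambda-w\Lambda$ is a non-negative combination of positive roots, and
$$
(w\Lambda)(h)\leq\Lambda(h),\quad\forall w\in W.
$$
Since $r\gamma+\rho_K=r(\gamma+\rho_K)\in W\Lambda$, this gives $(r\gamma)(h)\leq c$. But $(r\gamma)(h)$ is the largest eigenvalue of $h$ on $E_{r\gamma}$, and its eigenspace is the $\frl\cap\frk$-module $F_{r\gamma}$ generated by a highest weight vector.

Therefore all that remains of \eqref{sum} is $\sum_{r\in R}\dim\Hom_{\frl\cap\frk}(F_{r\gamma},Y)$, which is the right side of \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-Vogan}, we may apply Theorem \ref{thm-HP} to $X$ whenever $X\neq0$.

Suppose first that $E_\gamma$ occurs in $H_D(X)$. Then $\gamma+\rho_K\in W\Lambda$, so by \eqref{key} some $F_\mu$ with $\mu=r\gamma-\rho(\fru\cap\frp)$ occurs in $Z\otimes\Spin_L$. By \eqref{rho},
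$$
\|(\mu+\rho_{L\cap K})+\rho(\fru)\|^2=\|r(\gamma+\rho_K)\|^2=\|\lambda_L+\rho(\fru)\|^2.
$$
The cross terms on the two ends agree, since $h$ acts on $Z\otimes\Spin_L$ by $\lambda_L(h)$ and so $(\mu+\rho_{L\cap K})(h)=\lambda_L(h)$. Thus $\|\mu+\rho_{L\cap K}\|=\|\lambda_L\|$, and $F_\mu$ occurs in $H_D(Z)$ by Theorem \ref{thm-HP}(i).

Conversely, suppose that $F_\mu$ occurs in $H_D(Z)$, and put $\gamma=\mu+\rho(\fru\cap\frp)$. By Theorem \ref{thm-HP}(ii), $\mu+\rho_{L\cap K}=w\lambda_L$ for some $w\in W_L$. So \eqref{rho} gives
$$
\gamma+\rho_K=\mu+\rho_{L\cap K}+\rho(\fru)=w\Lambda.
$$
This vector is positive on $\Delta^+(\frl\cap\frk,\frt)$, because $\mu$ is dominant for these roots and $\rho(\fru)$ is orthogonal to them. It is positive on $\Delta(\fru\cap\frk,\frt)$ by \eqref{good}, because these roots are restrictions of roots in $\Delta(\fru,\frh)$, a set preserved by $w$. Moreover, \eqref{spin} shows that $\gamma$ is a weight of $Z$ plus a weight of $\Spin_G$. The former is the differential of a character of $T$, and the latter is a weight of a finite-dimensional $\frk$-module, so both are integral for $\frk$.

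Hence $\gamma$ is dominant integral for $\frk$, and Proposition \ref{prop-main} applies to $E_\gamma$. The term $r=1$ of \eqref{key} is positive, so $E_\gamma$ occurs in $X\otimes\Spin_G$. As $\|\gamma+\rho_K\|=\|\Lambda\|$, it occurs in $H_D(X)$ by Theorem \ref{thm-HP}(i).

If $G$ is connected, then $R=\{1\}$ and the two constructions above are inverse to each other. The multiplicities agree by \eqref{key} and Theorem \ref{thm-HP}(i).
\end{proof}

\begin{rmk}
The strictness in \eqref{good} was used only to show that $\gamma$ is dominant. So for connected $G$ and weakly good $Z$, the same proof gives
$$
H_D(\caL_S(Z))\cong\bigoplus_\mu\,[H_D(Z):F_\mu]\,E_{\mu+\rho(\fru\cap\frp)},
$$
where the sum is over those $F_\mu$ in $H_D(Z)$ for which $\mu+\rho(\fru\cap\frp)$ is $\Delta^+(\frk,\frt)$-dominant. This recovers Theorem B of \cite{DH} for connected groups. Outside the good range the sum can be empty although $H_D(Z)\neq0$; see Example 4.2 of \cite{D}.
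\end{rmk}

\end{document}
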